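\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb C}
\newcommand{\nD}{\mathbb D}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cG}{{\mathcal G}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Degree-free bounds for perturbations of roots]%
{Degree-Free Bounds for Perturbations of Roots \\ under Linear
Transformations of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be an invertible linear combination of derivatives, acting on
the complex polynomials of degree at most $n$, and let $\varrho$ be the
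largest modulus of a root of $Tz^n$. We prove that for every nonconstant
$f$ the roots of $f$ and $Tf$ can be paired so that no root moves by more
than $480\varrho$. This is optimal up to the numerical factor, and it
removes the factor $n^3\ln n$ from an estimate of \'Curgus and Mascioni.
The Hausdorff distance between the two sets of roots is at most
$3\varrho$, and the constant $3$ is best possible. In contrast, the
largest possible gap between the two sets of roots is not bounded below
by any fixed positive multiple of $\varrho$.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $\cP_n$ be the space of complex polynomials of degree at most $n$,
let $D$ be differentiation, and let $Z(f)$ be the multiset of roots of
$f$. \'Curgus and Mascioni \cite{CM} compared $Z(f)$ with $Z(Tf)$, for a
linear operator $T$ on $\cP_n$, by means of the four distances
\begin{align*}
d_m(X,Y)&=\min_{x\in X,\,y\in Y}|x-y|, &
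d_H(X,Y)&=\max\{d_h(X,Y),d_h(Y,X)\},\\
d_h(X,Y)&=\max_{y\in Y}\min_{x\in X}|x-y|, &
d_F(X,Y)&=\min_{\sigma}\max_{x\in X}|x-\sigma(x)|.
\end{align*}
In the Fr\'echet distance $d_F$ the minimum is over all bijections
$\sigma$ between the multisets $X$ and $Y$. Write $K_m(T)$, $K_h(T)$,
$K_H(T)$, $K_F(T)$ for the suprema over $f$ of the corresponding distances
from $Z(f)$ to $Z(Tf)$. The main theorem of \cite{CM} says that, for
$T\neq0$, any one of these numbers is finite exactly when
\begin{equation} \label{eqT}
T=a_0I+a_1D+\cdots+a_nD^n,\qquad a_0\neq0 .
\end{equation}
We denote the group of the operators \eqref{eqT} by $\cG_n$. On it we have
$K_m\leq K_h\leq K_H\leq K_F$. Since the four numbers are finite together,
one would like to know whether they also have the same size, whatever the
degree.

Only $K_h$ is easy to compute. Let $\phi_k(z)=z^k/k!$, and let
$\varrho[f]$ be the largest modulus of a root of $f$. Then
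\begin{equation} \label{eqKh}
K_h(T)=\varrho[T\phi_n],\qquad K_H(T)=\max\{K_h(T),K_h(T^{-1})\},
\end{equation}
see \cite[Section~9]{CM}. The first equality comes from Grace's theorem.
That theorem puts every root of $Tf$ near some root of $f$, but it does not
pair the roots. The finiteness of $K_F(T)$ is due to Tulovsky \cite{T}.
The estimates in \cite[Section~10]{CM} are
\begin{equation} \label{eqold}
K_F(T)\leq n^2\bigl(|\gamma_1|+\cdots+|\gamma_n|\bigr),\qquad
K_F(T)\leq (e\,n^3\ln n)\,K_H(T),
\end{equation}
where $\gamma_1,\ldots,\gamma_n$ are the roots of
$a_0z^n+a_1z^{n-1}+\cdots+a_n$. The authors of \cite{CM} expected the last
factor to be much too large. Their later article \cite{CM2} has finer
results for polynomials whose roots are far apart. The usual continuity
argument, which counts roots in the components of a union of disks, gives
$K_F\leq(2n-1)K_h$. We know of no earlier bound that is free of $n$.

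Our main result, Theorem~\ref{tmain}, can be summarized as follows. For
all $n$ and all $T\in\cG_n$,
\[
K_H(T)\leq 3K_h(T),\qquad K_F(T)\leq 160\,K_H(T),
\]
and the constant $3$ is best possible. Thus $K_h$, $K_H$ and $K_F$ agree
up to absolute factors. All three are of the order of $n\max_j|\gamma_j|$,
so both estimates in \eqref{eqold} are replaced by estimates of the correct
order for every $T$. The remaining number $K_m$ is different. We have
$K_h\leq10nK_m$, but $K_h/K_m$ is unbounded. We have not found the best
constant in the bound for $K_F$, nor the exact growth of $\sup K_h/K_m$.

The polynomial $Tf$ is a constant multiple of the finite free additive
convolution of $f$ and $T\phi_n$, see \cite{MSS}. In that language,
convolution with a polynomial whose roots lie in the unit disk moves the
roots of any complex polynomial by a bounded amount, and the convolution
inverse of such a polynomial has its roots in the disk of radius $3$.

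Several ideas are borrowed. The multi-affine form in Section~\ref{sG} is
classical. The model of convolution by variables with square zero, used in
Section~\ref{sinv}, is developed in \cite{Si}. The logarithmic derivative
that appears there generates the finite free cumulants of \cite{AP}, and
viewing roots as eigenvalues of a perturbed multiplication operator is
familiar from Calogero--Moser systems \cite{W}. The passage from counting
estimates to a pairing through the marriage theorem follows Laczkovich
\cite{L} and Sodin and Tsirelson \cite{ST}. Those authors compare a set of
points with Lebesgue measure, whereas neither of our two measures has a
lower density.

Section~\ref{sG} collects consequences of Grace's theorem.
Section~\ref{sinv} treats $K_H$. In Section~\ref{scount} we estimate how
many roots can cross a given region, and in Section~\ref{spair} we deduce
the bound for $K_F$. Section~\ref{scoef} contains the estimates in terms of
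coefficients and Section~\ref{sm} the counterexample for $K_m$. The results
are assembled in Section~\ref{smain}. The article ends with examples and
with an answer to the question on extremal polynomials raised in \cite{CM}.

We use the following notation. The closed disk with center $w$ and radius
$r$ is $\nD(w,r)$, and $S_t=\{z:\dist(z,S)\leq t\}$ for $S\subset\nC$. The
$k$-th elementary symmetric polynomial is $e_k$, and
$(n)_k=n(n-1)\cdots(n-k+1)$. We always take $a_0=1$ and write $T=A(D)$, where
\[
A(s)=\sum_{k=0}^n a_ks^k=\prod_{j=1}^n(1-\gamma_js).
\]
Replacing $A(s)$ by $A(ts)$, $t>0$, amounts to a dilation of the plane and
multiplies each of the four numbers $K$ by $t$. We refer to this as scaling.

\section{Consequences of Grace's theorem} \label{sG}

For $T\in\cG_n$ put
\[
\Psi(\xi_1,\ldots,\xi_n)=\sum_{k=0}^n a_k\,k!\,e_k(\xi_1,\ldots,\xi_n).
\]
If $f$ has the roots $x_1,\ldots,x_m$, then $f^{(k)}(z)/f(z)$ is $k!$ times
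the value of $e_k$ at the numbers $1/(z-x_j)$. Therefore
\begin{equation} \label{eqPsi}
\frac{(Tf)(z)}{f(z)}
=\Psi\Bigl(\frac1{z-x_1},\ldots,\frac1{z-x_m},0,\ldots,0\Bigr).
\end{equation}

\begin{lemma} \label{lG}
Let $T\in\cG_n$ and $K_h(T)<1$.
\begin{enumerate}[{\rm (a)}]
\item \label{lGa}
$\Psi$ has no zeros in the closed unit polydisk. There, for each $j$,
\[
\Psi=\Psi|_{\xi_j=0}\cdot(1+b_j\xi_j),
\]
where $b_j$ depends only on the other variables and $|b_j|<1$.
\item \label{lGb}
Let $f,h\in\cP_n$, and suppose that $h$ has no roots in $\nD(z,1)$. Then
$(Th)(z)\neq0$, and $(Tf)(z)/(Th)(z)=f(w)/h(w)$ for some $w\in\nD(z,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all $|\xi_j|\leq1$, then $h(z)=\prod_j(1+\xi_jz)$ has no roots in the open
unit disk. Hence $\Psi(\xi)=(Th)(0)\neq0$. As $\Psi$ is affine in each
variable, (\ref{lGa}) follows.

In (\ref{lGb}), $(Th)(z)\neq0$ by the definition of $K_h$. With
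$\lambda=(Tf)(z)/(Th)(z)$, the polynomial $T(f-\lambda h)$ vanishes at $z$.
So $f-\lambda h$ vanishes somewhere in $\nD(z,1)$.
\end{proof}

\section{The inverse operator} \label{sinv}

In this section $n\geq2$ and $N=n-1$. We use Leibniz's rule in the form
\begin{equation} \label{eqL}
A(D)(zh)=z\,A(D)h+A'(D)h,\qquad h\in\cP_N .
\end{equation}
Let $\|\cdot\|_0$ be the Bombieri norm on $\cP_N$. This is the Hilbert norm
in which the monomials are orthogonal and $\|z^k\|_0^2=\binom Nk^{-1}$.

\begin{lemma} \label{lB}
If $K_h(T)<1$, then $\|A'(D)h\|_0\leq\|A(D)h\|_0$ for all $h\in\cP_N$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_0+\xi_n\Psi_1$, where, in the variables
$\xi_1,\ldots,\xi_N$,
\[
\Psi_0=\sum_{k=0}^N a_k\,k!\,e_k,\qquad
\Psi_1=\sum_{k=0}^N (k+1)a_{k+1}\,k!\,e_k .
\]
By Lemma~\ref{lG}(\ref{lGa}), $b=\Psi_1/\Psi_0$ is holomorphic near the closed
polydisk and $|b|<1$ on it. Consider the Hardy space $H^2$ of the polydisk
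in the variables $w_1,\ldots,w_N$, and let $V_j$ be the adjoint of
multiplication by $w_j$. Then $b(V)$ is the adjoint of multiplication by
$\overline{b(\overline w)}$, so it is a contraction. Thus
$\|\Psi_1(V)F\|\leq\|\Psi_0(V)F\|$ for $F\in H^2$.

The map $\iota:z^k\mapsto e_k(w)/\binom Nk$ is an isometry of
$(\cP_N,\|\cdot\|_0)$ into $H^2$. On multi-affine polynomials we have
$V_j=\partial/\partial w_j$ and $V_j^2=0$. Hence
$\iota D=(V_1+\cdots+V_N)\iota$ and $\iota D^k=k!\,e_k(V)\iota$. It follows that
$\iota A(D)=\Psi_0(V)\iota$ and $\iota A'(D)=\Psi_1(V)\iota$. Now take
$F=\iota h$.
\end{proof}

Multiplication by $z$ is too large in the Bombieri norm. We correct this by
averaging over translations:
\[
\|h\|^2=\frac1{2\pi}\int_0^{2\pi}\|h(\,\cdot+e^{i\theta})\|_0^2\,d\theta .
\]
Translations commute with $D$, so Lemma~\ref{lB} holds for $\|\cdot\|$ too.

\begin{lemma} \label{lX}
Define $X$ on $\cP_N$ by $Xz^k=z^{k+1}$ for $k<N$ and $Xz^N=0$. Then
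$\|Xh\|\leq2\|h\|$.
\end{lemma}

\begin{proof}
The monomials are orthogonal in the new norm, and
$\|z^k\|^2=\sum_{m=0}^kp_m$, where $p_m=\binom km^2/\binom Nm$. Fix $k$ with
$1\leq k\leq N$. The quotient $\binom km/\binom Nm$ is nonincreasing in $m$, so
$p_m\geq p_{k-m}$ for $m\leq k/2$. Hence the mean of $m/k$ with the weights
$p_m$ is at most $1/2$. Since $\binom{k-1}m=(1-m/k)\binom km$, Jensen's
inequality gives
\[
\|z^{k-1}\|^2=\sum_{m=0}^k(1-m/k)^2p_m\geq\tfrac14\|z^k\|^2 . \qedhere
\]
\end{proof}

\begin{theorem} \label{t3}
For $T\in\cG_n$ we have $K_h(T^{-1})\leq3K_h(T)$. No smaller constant works
for all $n$.
\end{theorem}

\begin{proof}
For $n=1$ the operator $T$ is a translation and the inequality is clear. Let
$n\geq2$. By scaling and \eqref{eqKh}, it is enough to assume $K_h(T)<1$ and
to show that each root $x$ of $T^{-1}z^n$ satisfies $|x|\leq3$. Write
$T^{-1}z^n=(z-x)h$ and $g=A(D)h$. The polynomial $g$ is monic of degree $N$,
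and \eqref{eqL} gives $z^n=(z-x)g+A'(D)h$. That is,
\[
xg=Xg+A'(D)h .
\]
Lemmas~\ref{lB} and~\ref{lX} yield $|x|\,\|g\|\leq2\|g\|+\|g\|$.

We turn to the sharpness. Let $n$ be even, let $\beta^2=8/9$, and put
\[
B(s)=\sum_{j=0}^{n/2}\binom{n/2}{j}\frac{\beta^{2j}s^{2j}}{(n)_{2j}},
\qquad T=e^{D/3}B(D).
\]
Then $B(D)z^n=(z^2+\beta^2)^{n/2}$ and $Tz^n=(z^2+\frac23z+1)^{n/2}$, so
$K_h(T)=1$. Comparison of coefficients shows that
$sB''-nB'+\beta^2sB\equiv0$ modulo $s^{n+1}$. Therefore the coefficients of
$B'/B=\sum_{j\geq1}y_js^j$ satisfy
\[
(n-j)y_j=\beta^2\delta_{j1}+\sum_{i+l=j-1}y_iy_l,\qquad 1\leq j<n .
\]
By induction these $y_j$ are nonnegative, and $n^jy_j\to r_j$ as
$n\to\infty$, where the series $R(\zeta)=\sum_{j\geq1}r_j\zeta^j$ satisfies
$R=\zeta(\beta^2+R^2)$.

Let $f_k=T^{-1}z^k$. These polynomials are real and monic, and
$f_k'=kf_{k-1}$. Applying \eqref{eqL} to $h=f_k$, and then applying $T^{-1}$,
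we get
\begin{equation} \label{eqrec}
zf_k=f_{k+1}+\tfrac13f_k+\sum_{j=1}^ky_j\,(k)_j\,f_{k-j},\qquad k<n .
\end{equation}
Suppose that $\varrho[f_n]<x<3$ for a fixed $x$ and infinitely many even
$n$. By the Gauss--Lucas theorem all $f_k(x)$ are positive. Put
$t_i=f_{n-i}(x)/f_{n-i-1}(x)$. With $k=n-1-i$, \eqref{eqrec} becomes
\[
x-\tfrac13=t_i+\sum_{j=1}^k\frac{y_j\,(k)_j}{t_{i+1}\cdots t_{i+j}} .
\]
In particular $0<t_i\leq x$. Pass to a subsequence of $n$ along which every
$t_i$ has a limit $\tau_i$, and let $t=\sup_i\tau_i$. The term $j=1$ shows
that $t>0$. By Fatou's lemma $x-\frac13\geq\tau_i+R(1/t)$ for every $i$. So
$R=R(1/t)$ is finite and positive, $t=\beta^2/R+R$, and
\[
x-\tfrac13\geq t+R=\beta^2/R+2R\geq2\sqrt2\,\beta=\tfrac83 .
\]
This contradicts $x<3$. Hence $K_h(T^{-1})\to3$.
\end{proof}

\section{A counting estimate} \label{scount}

In this section $T\in\cG_n$, $K_H(T)<1$, and $f$ is monic of degree $n$ with
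the roots $x_1,\ldots,x_n$. Let $\mu$ and $\nu$ be the counting measures of
$Z(f)$ and $Z(Tf)$. Integrals with no measure indicated are taken with
respect to area.

We have $2\pi(\nu-\mu)=\Delta\log|Tf/f|$. Near a given point the function
$\log|Tf/f|$ can be large because of distant roots. To isolate their
contribution, we reflect the nearby roots in a circle. Put
\[
\psi(y)=\begin{cases}1/y,&|y|\geq2,\\ \overline y/4,&|y|\leq2.\end{cases}
\]
This is a Lipschitz function with $|\psi|\leq1/2$. By
Lemma~\ref{lG}(\ref{lGa}), $\Psi$ has a holomorphic logarithm on the polydisk.
Define
\[
\Lambda(z)=(\log\Psi)\bigl(\psi(z-x_1),\ldots,\psi(z-x_n)\bigr),\qquad
E=\log|Tf/f|-\re\Lambda .
\]
The next two lemmas show that $\bar\partial\Lambda$ and $E$ are controlled by
the nearby roots alone.

\begin{lemma} \label{lLam}
The function $\Lambda$ is Lipschitz, and
$\int_S|\bar\partial\Lambda|\leq2\pi\mu(S_2)$ for every compact $S$.
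\end{lemma}

\begin{proof}
For $|\xi_j|\leq1/2$ we have $|\partial_j\log\Psi|=|b_j/(1+b_j\xi_j)|\leq2$.
Also $\bar\partial\psi$ equals $1/4$ for $|y|<2$ and $0$ for $|y|>2$. By the
chain rule, $|\bar\partial\Lambda(z)|\leq\frac12\mu(\nD(z,2))$ almost
everywhere. Integrate this over $S$.
\end{proof}

\begin{lemma} \label{lE}
For every compact $S$ we have $\int_S|E|\leq290\pi\,\mu(S_6)$.
\end{lemma}

\begin{proof}
For a set $J$ of indices write $p(z)=\prod_{j\in J}(z-x_j)$, $h=f/p$ and
$F=Tf/Th$. Suppose that $J$ contains every $j$ with $|z-x_j|<2$. By
\eqref{eqPsi}, $(Th)(z)/h(z)$ is obtained from $e^{\Lambda(z)}$ by replacing
the arguments of $\Psi$ with indices in $J$ by $0$. Restore them one at a
time. By Lemma~\ref{lG}(\ref{lGa}), each step multiplies $|\Psi|$ by a number
between $1/2$ and $3/2$. Hence
\begin{equation} \label{eqE}
-|J|\log\tfrac32\leq E(z)-\log|F(z)/p(z)|\leq|J|\log2 .
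\end{equation}

First take $J=\{j:|z-x_j|<2\}$. By Lemma~\ref{lG}(\ref{lGb}),
$|F(z)|\leq\prod_{j\in J}(|z-x_j|+1)$. Therefore
\begin{equation} \label{equp}
E(z)\leq\sum_{j=1}^n k_1(z-x_j),
\end{equation}
where $k_1(y)=1/|y|+\log2$ for $|y|<2$ and $k_1(y)=0$ otherwise. We have
$\int k_1=4\pi(1+\log2)<7\pi$.

Next fix $a\notin Z(f)$ and take $J=\{j:|a-x_j|<5\}$. Then \eqref{eqE} holds
on $\nD(a,3)$, and $Th$ has no roots in $\nD(a,4)$. Apply
Lemma~\ref{lG}(\ref{lGb}) to the operator $T^{-1}$ and the polynomials $Tf$,
$Th$. It gives a point $z_0\in\nD(a,1)$ with $F(z_0)=p(a)$. On the disk
$\nD(z_0,2)\subset\nD(a,3)$ the mean of the subharmonic function $\log|F|$ is
at least $\log|p(a)|$, while $|p|\leq\prod_{j\in J}(|a-x_j|+3)$. So
\eqref{eqE} yields
\begin{equation} \label{eqlow}
\int_{\nD(z_0,2)}E\geq-4\pi\sum_{j=1}^n k_2(a-x_j),
\end{equation}
where $k_2(y)=3/|y|+\log\frac32$ for $|y|<5$ and $k_2(y)=0$ otherwise. We have
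$\int k_2=30\pi+25\pi\log\frac32<41\pi$.

Since $|E|=2E^+-E$ and $\nD(a,1)\subset\nD(z_0,2)\subset\nD(a,3)$, the
inequalities \eqref{equp} and \eqref{eqlow} give
\[
\int_{\nD(a,1)}|E|\leq\sum_{j=1}^n k(a-x_j),\qquad
k(y)=2\int_{\nD(y,3)}k_1+4\pi k_2(y).
\]
The function $k$ vanishes outside $\nD(0,5)$, and
$\int k\leq(2\cdot9\cdot7+4\cdot41)\pi^2=290\pi^2$. Integrating over
$a\in S_1$, we get $\pi\int_S|E|\leq290\pi^2\mu(S_6)$.
\end{proof}

\begin{proposition} \label{pflux}
Let $\Phi$ be a real $C^2$ function with compact support, and let $S$ be the
support of $\nabla\Phi$. Then
\[
\Bigl|\int\Phi\,d\nu-\int\Phi\,d\mu\Bigr|
\leq\bigl(2\|\nabla\Phi\|_\infty+145\|\Delta\Phi\|_\infty\bigr)\,\mu(S_6).
\]
\end{proposition}

\begin{proof}
We have $\Delta=4\bar\partial\partial$, and $\Delta\Phi$ is real. Integration
by parts gives
\[
\int\Phi\,d(\nu-\mu)=\frac1{2\pi}\int(E+\re\Lambda)\,\Delta\Phi
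=\frac1{2\pi}\int E\,\Delta\Phi
-\frac2\pi\re\int\partial\Phi\;\bar\partial\Lambda .
\]
Now use $|\partial\Phi|=|\nabla\Phi|/2$ and Lemmas~\ref{lLam} and~\ref{lE}.
\end{proof}

\section{Pairing the roots} \label{spair}

\begin{theorem} \label{tF}
For $T\in\cG_n$ we have $K_F(T)\leq160\,K_H(T)$.
\end{theorem}

\begin{proof}
By scaling, it suffices to assume $K_H(T)<1$ and to prove that
$d_F(Z(f),Z(Tf))\leq160$ for each nonconstant monic $f$. Restricting $T$ to a
space of lower degree does not increase $K_H$, so we may assume $\deg f=n$.
Let $\mu$ and $\nu$ be as in Section~\ref{scount}.

Put $b=33$ and $\chi(z)=\frac3{\pi b^2}(1-|z|^2/b^2)_+^2$. This function has a
Lipschitz gradient, and
\[
\int\chi=1,\qquad\int|\nabla\chi|=\frac{16}{5b},\qquad
\int\Delta\chi=0,\qquad\int|\Delta\chi|=\frac{12}{b^2}.
\]
For a nonempty compact set $U$, let $\Phi$ be the convolution of $\chi$ with
the indicator function of $U_{40}$. Then $\Phi\in C^2$, $0\leq\Phi\leq1$,
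$\Phi=1$ on $U_7$, and $\Phi=0$ off $U_{73}$. Hence the support $S$ of
$\nabla\Phi$ satisfies $S_6\subset U_{80}\setminus U$. Moreover,
\[
2\|\nabla\Phi\|_\infty+145\|\Delta\Phi\|_\infty
\leq\frac{32}{5b}+\frac{145\cdot6}{b^2}<1 .
\]
Proposition~\ref{pflux} now says that $\int\Phi\,d\mu$ and $\int\Phi\,d\nu$
differ by at most $\mu(U_{80})-\mu(U)$. The first integral lies between
$\mu(U)$ and $\mu(U_{80})$, and the second between $\nu(U)$ and $\nu(U_{80})$.
Consequently,
\begin{equation} \label{eqtwo}
2\mu(U)\leq(\mu+\nu)(U_{80}),\qquad(\mu+\nu)(U)\leq2\mu(U_{80}).
\end{equation}
Since $K_H(T^{-1})=K_H(T)$, these inequalities also hold with $\mu$ and $\nu$
interchanged. Combine the first of them with the interchanged form of the
second, applied to the set $U_{80}$:
\[
2\mu(U)\leq(\mu+\nu)(U_{80})\leq2\nu(U_{160}).
\]
Thus any $k$ roots of $f$ have at least $k$ roots of $Tf$ within distance
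$160$ of them. Hall's marriage theorem provides the pairing.
\end{proof}

\section{Estimates in terms of the coefficients} \label{scoef}

Put $\Gamma=\max_j|\gamma_j|$.

\begin{proposition} \label{pgam}
For $T\in\cG_n$ we have $n\Gamma/4\leq K_h(T)\leq4n\Gamma$.
\end{proposition}

\begin{proof}
Let $p=\phi_0+\cdots+\phi_n$. For $|w|\leq(n+1)/4$,
\[
|1-e^{-w}p(w)|=\Bigl|\int_0^w\frac{t^ne^{-t}}{n!}\,dt\Bigr|
\leq\frac{|w|^{n+1}e^{|w|}}{(n+1)!}\leq\Bigl(\frac{e^{5/4}}4\Bigr)^{n+1}<1 .
\]
So the roots of $p$ have modulus greater than $n/4$. If $\gamma_j\neq0$ and
$f(z)=p(z/\gamma_j)$, then $(Tf)(0)=A(1/\gamma_j)=0$. Hence
$K_h(T)\geq n|\gamma_j|/4$.

The value of $\prod_j(I-\gamma_jD)z^n$ at a point $x$ is symmetric in the
$\gamma_j$ and affine in each of them. By Walsh's coincidence theorem
\cite[Section~3.4]{RS}, it equals the value of $(I-\gamma D)^nz^n$ at $x$ for
some $\gamma\in\nD(0,\Gamma)$. For $\gamma\neq0$ the last polynomial is
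$(-\gamma)^nn!\,L_n(z/\gamma)$, and the roots of the Laguerre polynomial $L_n$
lie in $(0,4n)$, see \cite[Section~6.31]{Sz}. Thus every root $x$ of $Tz^n$
satisfies $|x|\leq4n\Gamma$.
\end{proof}

\begin{proposition} \label{pKm}
For $T\in\cG_n$ we have $K_h(T)\leq10n\,K_m(T)$.
\end{proposition}

\begin{proof}
Let $\varepsilon=K_m(T)$. For $1\leq m\leq n$ the polynomial
$T\phi_m=\sum_{i=0}^m a_{m-i}\phi_i$ has a root in $\nD(0,\varepsilon)$. Hence
$|a_m|\leq\sum_{i=1}^m|a_{m-i}|\varepsilon^i/i!$. If $t>0$ and
$e^{\varepsilon t}<3/2$, then $\sigma=\sum_{m\geq1}|a_m|t^m$ satisfies
$\sigma\leq(1+\sigma)(e^{\varepsilon t}-1)<(1+\sigma)/2$. So $\sigma<1$, and $A$
has no roots in $\nD(0,t)$. It follows that
$\Gamma\leq\varepsilon/\log\frac32$. Now apply Proposition~\ref{pgam}.
\end{proof}

\section{The distance $d_m$} \label{sm}

We show that the factor $10n$ in Proposition~\ref{pKm} cannot be replaced by a
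constant. For $n\geq64$ put $q=\lfloor n^{1/3}\rfloor$ and
\[
P(\zeta)=\prod_{i=1}^q(1-2^{-i}\zeta^q),\quad
Q(\zeta)=\prod_{i=1}^q(1+2^{-i}\zeta^q),\quad
T_n=P(D/n)\,Q(D/n)^{-1}.
\]
The roots of $P$, and those of $Q$, lie in the annulus $1\leq|\zeta|\leq2$ and
become dense in it as $n\to\infty$.

\begin{theorem} \label{tm}
We have $\liminf K_h(T_n)\geq1$ and $\lim K_m(T_n)=0$.
\end{theorem}

The proof needs two lemmas.

\begin{lemma} \label{lTn}
Let $f\in\cP_n$ be nonconstant and $g=T_nf$. The following statements hold,
and they remain true when $f,P$ are interchanged with $g,Q$.
\begin{enumerate}[{\rm (a)}]
\item \label{lTa}
If $g(z)=0$ and $f(z)\neq0$, then $\sum_{x\in Z(f)}1/|z-x|>n/2$.
\item \label{lTb}
$|g(z)|\leq9e\sqrt n\,\max_{w\in\nD(z,1)}|f(w)|e^{-n|w-z|}$.
\item \label{lTc}
If $Q(\omega)=0$ and $\delta\geq q^2/n$, then for all $a,b\in\nC$
\[
\Bigl|\int_a^be^{-n\omega x}f(x)\,dx\Bigr|\leq
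2^{q^2}\max_{x\in\{a,b\}}\Bigl(|e^{-n\omega x}|\max_{\nD(x,\delta)}(|f|+|g|)\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The moduli of the Taylor coefficients of $P/Q$ and of $Q/P$ are bounded by the
Taylor coefficients of
\[
M(\zeta)=\prod_{i=1}^\infty\frac{1+2^{-i}\zeta^q}{1-2^{-i}\zeta^q}.
\]
Here $M(1)<9$, and so $M(1/2)-1<8\cdot2^{-q}<1$. If the sum in (\ref{lTa}) were
at most $n/2$, we would have $|f^{(j)}(z)/f(z)|\leq(n/2)^j$ for all $j$, and
hence $|g(z)/f(z)-1|<1$. This proves (\ref{lTa}).

For (\ref{lTb}), estimate $f^{(j)}(z)$, $1\leq j\leq n$, by Cauchy's inequality
on the circle of radius $j/n$. Then use $j!/j^j\leq e\sqrt n\,e^{-j}$ and
$M(1)<9$.

In (\ref{lTc}), $\omega^q$ is negative, so $P(\omega)\geq1$. Write
$Q=(\zeta-\omega)Q_1$ and $P=P(\omega)+(\zeta-\omega)P_1$. The equation
$Q(D/n)g=P(D/n)f$ becomes
\[
P(\omega)e^{-n\omega x}f=\tfrac1n\bigl(e^{-n\omega x}G\bigr)',\qquad
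G=Q_1(D/n)g-P_1(D/n)f .
\]
Each of $P_1$ and $Q_1$ has degree less than $q^2$, and the moduli of its
coefficients add up to at most $3\cdot2^{q^2}$. By Cauchy's inequality,
$|G(x)|\leq3\cdot2^{q^2}\max_{\nD(x,\delta)}(|f|+|g|)$. Integration gives
(\ref{lTc}). The interchanged statements have the same proofs, since
$Q(\omega)\geq1$ when $P(\omega)=0$.
\end{proof}

The second lemma is the standard saddle point estimate, in a uniform version.

\begin{lemma} \label{lsad}
Let $H$ be holomorphic in a neighborhood $\Omega$ of a segment $[a,b]$.
Suppose that the maximum of $\re H$ on $[a,b]$ is attained only at an interior
point $w$, that $H'(w)=0$, and that the second derivative of $\re H$ along the
segment is negative at $w$. Then there is $\varepsilon>0$ such that each
holomorphic $G$ with $|G-H|<\varepsilon$ on $\Omega$ has a unique critical
point $w_G$ near $w$, and, uniformly in such $G$,
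\[
\frac1n\log\Bigl|\int_a^be^{nG(x)}\,dx\Bigr|-\re G(w_G)\to0
\qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
The point $w_G$ exists by Rouch\'e's theorem. Let $\eta=(b-a)/|b-a|$, and
integrate along the broken line through $a$, $w_G-\delta\eta$, $w_G+\delta\eta$,
$b$. Choose first $\delta$ and then $\varepsilon$ small. There is $\kappa>0$,
independent of $G$, such that $\re G(w_G+t\eta)\leq\re G(w_G)-\kappa t^2$ for
$|t|\leq\delta$, and $\re G\leq\re G(w_G)-\kappa$ on the two outer pieces. By
Laplace's method the integral has modulus
$(1+o(1))\,|2\pi/(nG''(w_G))|^{1/2}e^{n\re G(w_G)}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{tm}}]
We have $T_nz^n=z^n-2(1-2^{-q})(n)_qn^{-q}z^{n-q}+\cdots$. By Newton's
identities the sum of the $q$-th powers of its roots is
$2q(1-2^{-q})(n)_qn^{-q}\geq(1-q/n)^q$. Hence
$K_h(T_n)\geq n^{-1/q}(1-q/n)$, which tends to $1$.

Suppose that $K_m(T_n)$ does not tend to $0$. Then there is $c>0$ such that,
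for infinitely many $n$, some nonconstant $f_n$ and $g_n=T_nf_n$ satisfy
$d_m(Z(f_n),Z(g_n))>c$. We shall pass to subsequences without changing the
notation. By Lemma~\ref{lTn}(\ref{lTa}),
\begin{equation} \label{eqmass}
\parbox{0.8\textwidth}{each root of one of $f_n$, $g_n$ has at least $cn/4$
roots of the other within distance $4$.}
\end{equation}

\smallskip\noindent\emph{Step 1. The limiting potentials.}
We may assume $f_n(0)=0$ and $g_n(0)=1$. Put $u_n=\frac1n\log|f_n|$ and
$v_n=\frac1n\log|g_n|$. Then $v_n(0)=0$ and $v_n(z)\leq\log(1+|z|/c)$. By
Lemma~\ref{lTn}(\ref{lTb}), $u_n(z)\leq\log(1+(|z|+1)/c)+o(1)$ and
$\max_{\nD(0,1)}u_n\geq-o(1)$. We apply the compactness theorem for
subharmonic functions \cite[Theorem~4.1.9]{H}. Along a subsequence, $u_n\to u$
and $v_n\to v$ in $L^1_{\rm loc}$, where $u$ and $v$ are subharmonic and
bounded above by $O(\log(2+|z|))$. The same theorem gives
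\begin{equation} \label{eqHar}
\limsup_{n\to\infty}\,\max_K(u_n-\theta)\leq\max_K(u-\theta)
\end{equation}
for compact $K$ and continuous $\theta$, and likewise for $v$.

Let $\Sigma_u$ and $\Sigma_v$ be the supports of $\Delta u$ and $\Delta v$.
Every point of $\Sigma_v$ is a limit of roots of $g_n$. So for large $n$ the
polynomial $f_n$ has no roots within $c/2$ of a given compact subset of
$\Sigma_v$. In particular $\Sigma_u\cap\Sigma_v=\emptyset$. By \eqref{eqmass},
$\Sigma_v$ is nonempty. Also by \eqref{eqmass}, neither support contains more
than $4/c$ points at mutual distances greater than $10$, so both are compact.

Define
\[
W(z)=\max_{w\in\nC}\bigl(u(w)-|w-z|\bigr).
\]
This is the least $1$-Lipschitz majorant of $u$, and it is bounded above by
$O(\log(2+|z|))$. It is subharmonic, being a continuous supremum of the
functions $u(z+a)-|a|$. Lemma~\ref{lTn}(\ref{lTb}) and \eqref{eqHar} give
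$v\leq W$ almost everywhere, and hence everywhere. By symmetry, $W$ is also the
least $1$-Lipschitz majorant of $v$. From now on $u$ and $v$ play symmetric
roles. We shall prove that $u=W$. Then also $v=W$, so that
$\Sigma_u=\Sigma_v$, which is a contradiction.

\smallskip\noindent\emph{Step 2. A segment on which $W$ has slope one.}
Call a line \emph{exceptional} if it passes in the direction
$\nabla u(x)\neq0$ through a point $x\notin\Sigma_u$ at which the holomorphic
function $\partial^2u$ has an isolated zero, or if it has this property for
$v$. There are only countably many exceptional lines. Fix a point $z$ that lies
on none of them and satisfies $u(z)<W(z)$.

The set $\{x:W(x)=W(z)+|x-z|\}$ is compact. It contains the points where the
maximum defining $W(z)$ is attained, and these differ from $z$. Let $w$ be a
point of this set farthest from $z$. Then $u(w)=v(w)=W(w)$. Indeed, suppose
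that $W(w)=u(x)-|x-w|$ or $W(w)=v(x)-|x-w|$ with $x\neq w$. Then
\[
W(z)+|x-z|\geq W(x)\geq W(z)+|w-z|+|x-w|,
\]
and $x$ would be a farther point of the set. Put
\[
\omega_0=\frac{|w-z|}{w-z},\qquad\ell(x)=W(z)+\re\omega_0(x-z).
\]
We have $W=\ell$ on $[z,w]$, and $W<\ell$ on the continuation of this segment
beyond $w$.

\smallskip\noindent\emph{Step 3. Let $y\in[z,w)$, and suppose that $f_n$ has no
roots in a fixed neighborhood of $[y,w]$ for all large $n$. Then
$[y,w]\subset\Sigma_v$ and $v=W$ on $[y,w]$.}

Choose $b$ slightly beyond $w$. On a convex neighborhood of $[y,b]$ we can
write $f_n=\lambda_ne^{nU_n}$, where $|\lambda_n|=1$, the $U_n$ are holomorphic,
$U_n\to U$ uniformly, and $\re U=u$. On $[y,b]$ the function $u-\ell$ is real
analytic and nonpositive, and it is negative at $b$. So it has only finitely
many zeros there. Since $\Sigma_v$ is closed and $v$ is upper semicontinuous,
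it suffices to prove that $y\in\Sigma_v$ and $v(y)=W(y)$ under the additional
assumption $u(y)<\ell(y)$.

Let $w_1,\ldots,w_r$ be the zeros of $u-\ell$ on $[y,b]$; one of them is $w$.
The function $u(x)-|x-z|$ has a maximum at each $w_i$. Therefore
$U'(w_i)=\omega_0$, and at $w_i$ the Hessian of $u$ is at most the Hessian of
$|x-z|$, which annihilates the direction of the segment. If the second
derivative of $u$ along the segment vanished at $w_i$, then the Hessian of $u$
would annihilate this direction too. Having trace zero, it would vanish. But
$U''\not\equiv0$, because $u(b)<\ell(b)$. So the line through $z$ and $w$ would
be exceptional. Thus the second derivative is negative at each $w_i$.

For $\omega$ near $\omega_0$, let $w_i(\omega)$ be the solution of $U'=\omega$
near $w_i$, and put
\[
c_i(\omega)=U(w_i(\omega))-\omega\,w_i(\omega),\qquad
\sigma(\omega)=\max_i\re c_i(\omega).
\]
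Each $\re c_i(\omega_0)$ equals the constant $\ell(x)-\re\omega_0x$. The $c_i$
are holomorphic, and the numbers $c_i'(\omega_0)=-w_i$ are distinct. So the
numbers $\re c_i(\omega)$ are distinct for a dense set of $\omega$ near
$\omega_0$. Take such an $\omega$ with $1<|\omega|<2$, and take roots
$\omega_n\to\omega$ of the polynomials $Q$. Cut $[y,b]$ into pieces with one
$w_i$ inside each, and apply Lemma~\ref{lsad} to $G(x)=U_n(x)-\omega_nx$ on each
piece. One piece dominates the others exponentially, so
\[
\frac1n\log\Bigl|\int_{y'}^be^{-n\omega_nx}f_n(x)\,dx\Bigr|\to\sigma(\omega)
\]
for $y'=y$. The same holds for all $y'$ in a small disk $\nD(y,\delta)$ on which
$u<\ell$, because the integral from $y'$ to $y$ is exponentially smaller. Now
Lemma~\ref{lTn}(\ref{lTc}), \eqref{eqHar} and upper semicontinuity give
\[
\sigma(\omega)\leq\max\bigl\{v(y')-\re\omega y',\ u(y')-\re\omega y',\
W(b)-\re\omega b\bigr\}.
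\]
For $\omega$ close to $\omega_0$ the last two entries are less than
$\sigma(\omega)$, uniformly in $y'$. By continuity we conclude that
\begin{equation} \label{eqlake}
v(y')\geq\sigma(\omega)+\re\omega y',\qquad y'\in\nD(y,\delta),
\end{equation}
for all $\omega$ near $\omega_0$ with $|\omega|\geq1$.

With $\omega=\omega_0$, \eqref{eqlake} says that $v\geq\ell$ near $y$. Since
$v(y)\leq W(y)=\ell(y)$, we get $v(y)=W(y)$. Suppose that $y\notin\Sigma_v$.
After decreasing $\delta$, the minimum principle gives $v=\ell$ on
$\nD(y,\delta)$. Then \eqref{eqlake}, with the worst choice of $y'$, implies
\[
\re\bigl(c_1(\omega)-c_1(\omega_0)+(\omega-\omega_0)y\bigr)
\leq-\delta|\omega-\omega_0| .
\]
But $\omega_0(y-w_1)$ is real, so for $\omega=\omega_0e^{it}$ the left side is
$O(t^2)$ as $t\to0$. This contradiction completes Step~3.

\smallskip\noindent\emph{Step 4. Conclusion.}
Along a subsequence, one of $f_n$, $g_n$ has no roots in $\nD(w,c/2)$. Suppose
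that it is $f_n$. Then Step~3 applies when $|y-w|\leq c/4$. Whenever it applies
to $y$, the polynomial $f_n$ has no roots within $c/2$ of $[y,w]$ for large $n$,
and we can move $y$ a further distance $c/4$ towards $z$. After finitely many
moves we obtain $z\in\Sigma_v$ and $v(z)=W(z)$. If instead $g_n$ has no roots
in $\nD(w,c/2)$, the symmetric argument gives $u(z)=W(z)$, contrary to the
choice of $z$. So $z\in\Sigma_v$.

The points $z$ allowed in Step~2 are dense in the open set $O=\{u<W\}$. Hence
$\overline O\subset\Sigma_v$. Therefore $O$ is bounded and $u$ is harmonic near
$\overline O$. The function $W-u$ is subharmonic in $O$, continuous on
$\overline O$, and zero on $\partial O$. By the maximum principle $O$ is empty.
Thus $u=W$, as required.
\end{proof}

\section{The main theorem} \label{smain}

The following theorem is a quantitative form of \cite[Theorem~11.1]{CM}.

\begin{theorem} \label{tmain}
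Let $T=a_0I+a_1D+\cdots+a_nD^n$ with $a_0\neq0$. Let
$\varrho=\varrho[T\phi_n]=K_h(T)$, and let $\Gamma$ be the largest modulus of a
root of $a_0z^n+a_1z^{n-1}+\cdots+a_n$.
\begin{enumerate}[{\rm (a)}]
\item \label{tma}
$\varrho\leq K_H(T)\leq3\varrho$, and $3$ is the least constant valid for all
$n$ and $T$.
\item \label{tmb}
$\varrho\leq K_F(T)\leq160\,K_H(T)\leq480\varrho$.
\item \label{tmc}
$n\Gamma/4\leq\varrho\leq4n\Gamma$. In particular,
$n\Gamma/4\leq K_F(T)\leq1920\,n\Gamma$.
\item \label{tmd}
$\varrho/(10n)\leq K_m(T)\leq\varrho$. There is no $c>0$ such that
$K_m(T)\geq c\varrho$ for all $n$ and $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (\ref{tma}) follows from \eqref{eqKh} and Theorem~\ref{t3}. Together
with Theorem~\ref{tF} it gives (\ref{tmb}). Statement (\ref{tmc}) follows from
Proposition~\ref{pgam} and (\ref{tmb}). Finally, (\ref{tmd}) combines
Proposition~\ref{pKm} and Theorem~\ref{tm}.
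\end{proof}

\begin{remark}
By (\ref{tma}) and (\ref{tmb}), the least $C$ such that $K_F\leq CK_h$ in all
degrees satisfies $3\leq C\leq480$. We do not know its value. It must exceed the
trivial bound $1$ even when $K_h$ is replaced by $K_H$, by the cubic example in
\cite[Section~12]{CM}.
\end{remark}

\section{Examples and extremal polynomials} \label{sex}

\begin{example}
For $T=I-\gamma D$ it is shown in \cite{CM} that $K_H(T)=n|\gamma|$ and
$K_F(T)\leq n^2|\gamma|$. Theorem~\ref{tF} gives
$n|\gamma|\leq K_F(T)\leq160\,n|\gamma|$.
\end{example}

\begin{example}
Let $t\in\nC$ and $T=\exp(-tD^2/(2n))$. Both $Tz^n$ and $T^{-1}z^n$ are rescaled
Hermite polynomials, with roots in $\nD(0,2\sqrt{|t|})$. So this heat flow moves
the roots of every complex polynomial of degree $n$, suitably paired, by at most
$320\sqrt{|t|}$.
\end{example}

In \cite[Section~12]{CM} it is asked whether a polynomial realizing $K_F(T)$
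exists and whether it is unique. Uniqueness fails because $T$ commutes with
translations. Existence always holds.

\begin{proposition}
For each $T\in\cG_n$ there is a nonconstant $f\in\cP_n$ such that
$d_F(Z(f),Z(Tf))=K_F(T)$.
\end{proposition}

\begin{proof}
Take a maximizing sequence of polynomials $f_i$ of a fixed degree, and number
the roots of each. After passing to a subsequence, each difference of two roots
either converges or tends to infinity. Group the indices into classes $J$
according to which differences converge. For a class $J$, translate $f_i$ so
that one fixed root of the class is at $0$. Suitable multiples of the translated
polynomials converge to a polynomial $p_J$ of degree $|J|$, and their images
converge to $Tp_J$. By Hurwitz's theorem, $|J|$ of the translated roots of $Tf_i$
converge to the roots of $Tp_J$. For large $i$ different classes use different
roots of $Tf_i$, and together they use all of them. Hence
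$K_F(T)\leq\max_Jd_F(Z(p_J),Z(Tp_J))$, and one of the $p_J$ is extremal.
\end{proof}

\end{document}
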